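\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lcm}{\operatorname{lcm}}

\begin{document}

\title{Regular bundles on orbispaces by an explicit cocycle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof, in full generality, of Pardon's theorem that orbispaces carry vector bundles whose fibers are multiples of the regular representations of the isotropy groups.
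The bundle is written down by transition functions.
No triangulation, obstruction theory, or $K$-theory is involved.
\end{abstract}

\section{Introduction}

By an \emph{orbispace} we mean a topological stack $X$ with proper diagonal which is locally the quotient of a space by a finite group.
We write $|X|$ for its coarse space and $G_x$ for the isotropy group at a point $x$.
A complex vector bundle $V$ on $X$ is called \emph{regular} if it has constant positive rank and each fiber $V_x$ is a direct sum of copies of the regular representation $\CC[G_x]$.

The unitary frames of a regular bundle form a space, so such a bundle exhibits $X$ as the quotient of a space by a compact Lie group.
Whether presentations of this kind always exist was long unknown, even for compact smooth orbifolds.
L\"uck--Oliver \cite[Corollary 2.7]{luckoliver} constructed regular bundles for proper actions of discrete groups on finite-dimensional complexes with bounded isotropy, and Henriques--Metzler \cite{henriquesmetzler} found presentations for a class of ineffective orbifolds.
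Pardon \cite[Theorem 1.1]{pardon} settled the question with the following theorem, without an explicit value for the rank.
Our purpose is to give a simpler proof of it.

\begin{theorem}\label{main}
Let $X$ be an orbispace whose isotropy groups have order $\leq m$.
Suppose that each open cover of $|X|$ admits a locally finite open refinement whose nerve has finite dimension.
Then $X$ carries a regular vector bundle.
If these nerves can always be chosen of dimension $\leq d$, then $X$ carries a regular vector bundle of rank
\begin{equation*}
n(d,m)=\ell^{(d+1)^2},\qquad\ell=\lcm(1,\ldots,m).
\end{equation*}
\end{theorem}

(The first assertion applies to every compact orbispace, even one of infinite covering dimension.
For the consequences concerning quotient presentations and $K$-theory, see \cite[\S\S5--6]{pardon}.)

Pardon first treats simplicial complexes of groups, by induction on skeleta.
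He controls the obstructions using Bott periodicity and a rationality theorem for the Chern character on the inertia stack.
He then constructs a representable map from a general $X$ to a complex of groups \cite[Proposition 4.9]{pardon}, which takes considerable work.
The closest later work is that of Becerra--Lupercio \cite{blone}, who give a shorter proof for smooth orbifolds.
They keep the induction on skeleta and Bott periodicity, cancel the obstructions with Adams operations, and pass from virtual bundles to actual ones using the connectivity of Stiefel manifolds.
Their extension to orbispaces \cite{bltwo} relies on Pardon's map to a complex of groups.

The proof below uses none of these tools, and it takes place on $X$ itself.
It has two steps.
In \S\ref{construction}, we start from finite covering spaces defined over $d+1$ open subsets of $X$, and we glue tensor products of their permutation bundles by one formula.
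The only fact from homotopy theory needed there is that $\GL_N(\CC)$ is path connected.
In \S\ref{covers}, we obtain the open sets and covering spaces by routine refinement arguments.

\begin{remark}
We make no attempt to minimize the rank.
The explicit ranks in \cite{blone,bltwo} are smaller than ours.
\end{remark}

\begin{remark}
Several classical ideas enter the proof.
The mechanism behind the gluing is Fell's absorption principle \cite{fell}, by which the tensor product of the regular representation with another representation depends only on the dimension of the latter.
Similar intertwiners serve to trivialize cocycles in the theory of Rokhlin actions \cite{izumi}.
The spaces $J_d\Gamma$ below are Milnor's joins \cite{milnor}.
Lemma \ref{joinmap} is an explicit instance of the familiar fact that a flat bundle with finite monodromy on a finite complex has a trivial multiple.
The refinements in \S\ref{covers} are standard in \v Cech theory \cite{godement} and in bundle theory \cite[Lemma 5.9]{milnorstasheff}; the second one also appears in \cite{pardon}.
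Finally, Kali\v snik \cite{kalisnik} extends local bundles by zero to obtain faithful families of Hilbert spaces of varying dimension.
Our construction may be seen as a multiplicative version of this, in which the dimension stays constant.
\end{remark}

\section{The tensor product construction}\label{construction}

The goal of this section is Theorem \ref{gluing}, which builds a global vector bundle from locally defined covering spaces.
We explain the idea first.

\medskip

A finite covering space $P$ has a permutation bundle $\CC[P]$, whose fiber at $x$ has basis $P_x$.
To give an isomorphism $\CC[P]\otimes A\to\CC[P]\otimes B$, it is enough to give isomorphisms $u(p):A_x\to B_x$ depending on a point $p\in P_x$, and to send $p\otimes a$ to $p\otimes u(p)a$.
Equivariance asks only that $u(gp)=gu(p)g^{-1}$ for $g\in G_x$, so the representations $A_x$ and $B_x$ need not be isomorphic.
In the presence of a factor $\CC[P]$, we may therefore exchange another tensor factor for a trivial bundle, provided we can trivialize it after choosing a point of $P$.

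Suppose now that $E_0,\ldots,E_d$ are rank $r$ multiples of the permutation bundles of covering spaces $P_i\to U_i$, where the $U_i$ cover $X$, and let $t_i$ be a subordinate partition of unity.
We would like to form $E_0\otimes\cdots\otimes E_d$, exchanging $E_i$ for $\CC^r$ after leaving the support of $t_i$ but before leaving $U_i$.
For two open sets, this means gluing three pieces
\begin{equation*}
E_0\otimes\CC^r\quad\longleftrightarrow\quad E_0\otimes E_1\quad\longleftrightarrow\quad\CC^r\otimes E_1.
\end{equation*}
In general, several factors $E_j$ are available to make a given exchange.
We use all of them at once, with weights $t_j$, and this calls for a trivialization of $E_i$ depending on a weighted tuple of points.
The exchanges do not interfere with each other, because the factors being exchanged have $t_i=0$, while the factors being used have $t_j>0$.

\medskip

We now give the details.
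Present $X$ by a topological groupoid $M\rightrightarrows O$; by a point of $X$ we mean a point of $O$.
Open subsets of $|X|$, which we identify with open substacks of $X$, are the invariant open subsets of $O$.
A finite covering space or vector bundle over $X$ is one over $O$ together with a continuous action of the arrows.
A map between such objects is a family of maps of fibers which is continuous over $O$ and \emph{natural}, meaning that it commutes with the arrows.
Bundles can be glued over an open cover of $|X|$ in the usual way.

For a finite set $A$, let $J_dA$ be the join of $d+1$ copies of $A$.
This is the finite simplicial complex obtained from $\Delta^d\times A^{d+1}$ by forgetting $a_j$ whenever $t_j=0$.
We write its points as $[t_0a_0,\ldots,t_da_d]$.
A finite covering space $P$ has an associated locally trivial bundle $J_dP$ with fibers $J_d(P_x)$.

\begin{definition}
A \emph{$d$-framing} of a covering space $P$ of degree $\ell$ is a family of linear isomorphisms
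\begin{equation*}
\tau(q):\CC^{\ell^{d+1}}\longrightarrow\CC[P_x]\otimes\CC^{\ell^d},\qquad q\in J_d(P_x),
\end{equation*}
which is continuous on $J_dP$ and satisfies $\tau(\gamma q)=(\gamma\otimes1)\tau(q)$ for every arrow $\gamma:x\to x'$.
\end{definition}

\begin{lemma}\label{joinmap}
Let $\Gamma$ be a group of order $\ell$, with left regular representation $\lambda$.
Let $\Gamma$ act on $J_d\Gamma$ by left translation, and on $W=\CC[\Gamma]\otimes\CC^{\ell^d}$ by $\rho=\lambda\otimes1$.
There is a continuous map $f:J_d\Gamma\to\GL(W)$ with $f(gq)=\rho(g)f(q)$.
\end{lemma}

\begin{proof}
For $d=0$, take $f=\lambda$.
Given $f$ for some $d$, we construct the map $f'$ for $d+1$.
Since $\dim W=\ell^{d+1}$, we may take the next representation to be $W'=\CC[\Gamma]\otimes W$ with the action $\rho'=\lambda\otimes1$.

The character of $\rho$ vanishes away from the identity, so the representations $1\otimes\rho$ and $\lambda\otimes\rho$ on $W'$ have the same character.
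Hence there is $F\in\GL(W')$ with $F(1\otimes\rho(g))=(\lambda(g)\otimes\rho(g))F$, or equivalently
\begin{equation*}
(1\otimes\rho(g))^{-1}\,F\,(1\otimes\rho(g))=\rho'(g)F.
\end{equation*}
Choose a path $F_s$ in $\GL(W')$ from $F_0=F$ to $F_1=1$, and put
\begin{equation*}
h_s(q):=(1\otimes f(q))^{-1}\,F_s\,(1\otimes f(q)),\qquad q\in J_d\Gamma.
\end{equation*}
Then $h_1(q)=1$.
Also $h_0(gq)=\rho'(g)h_0(q)$, by the equation for $F$ and because $\rho'(g)$ commutes with $1\otimes f(q)$.

Now $J_{d+1}\Gamma$ is the quotient of $J_d\Gamma\times[0,1]\times\Gamma$ under $(q,s,g)\mapsto[(1-s)q,sg]$, which forgets $g$ at $s=0$ and forgets $q$ at $s=1$.
Define
\begin{equation*}
f'[(1-s)q,sg]:=\rho'(g)\,h_s(g^{-1}q).
\end{equation*}
The right side equals $h_0(q)$ at $s=0$ and $\rho'(g)$ at $s=1$, so $f'$ is well defined and continuous.
It is equivariant since translating both $q$ and $g$ leaves $g^{-1}q$ unchanged.
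\end{proof}

\begin{corollary}\label{framings}
A principal bundle $P$ for a finite group $\Gamma$ has a $d$-framing for every $d\geq0$.
\end{corollary}

\begin{proof}
Fix a basis of $W$, so as to regard $f(q)$ as an isomorphism $\CC^{\ell^{d+1}}\to W$.
A point $p\in P_x$ gives a bijection $\iota_p:\Gamma\to P_x$, $g\mapsto pg$, and we set $\tau(q):=(\iota_p\otimes1)f(\iota_p^{-1}q)$.
Changing $p$ changes $\iota_p$ by a left translation of $\Gamma$, so $\tau(q)$ is independent of $p$ by the equivariance of $f$.
It is natural because $\iota_{\gamma p}=\gamma\iota_p$, and it is continuous because $p$ may be taken to be a local section over $O$.
\end{proof}

In the next statement, no compatibility among the maps $\phi_{ij}$ and the framings is assumed.

\begin{theorem}\label{gluing}
Let $X=U_0\cup\cdots\cup U_d$ be an open cover of an orbispace, and let $t_0,\ldots,t_d$ be a partition of unity on $|X|$ with $\supp t_i\subseteq U_i$.
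Let $P_i\to U_i$ be covering spaces of degree $\ell$ with $d$-framings $\tau_i$, and suppose that for all $i,j$ there is a map $\phi_{ij}:P_j\to P_i$ over $U_i\cap U_j$.
If the isotropy groups act freely on the fibers of every $P_i$, then $X$ carries a regular vector bundle of rank $\ell^{(d+1)^2}$.
\end{theorem}

\begin{proof}
Put $E_i:=\CC[P_i]\otimes\CC^{\ell^d}$, a bundle of rank $r:=\ell^{d+1}$ over $U_i$.
For non-empty $S\subseteq\{0,\ldots,d\}$, define an open set and a vector bundle over it by
\begin{equation*}
X_S:=\bigcap_{i\in S}U_i\setminus\bigcup_{i\notin S}\supp t_i,
\qquad
V_S:=\bigotimes_{i=0}^d\begin{cases}E_i&i\in S,\\\CC^r&i\notin S.\end{cases}
\end{equation*}
The $X_S$ cover $X$, since $x\in X_S$ for $S=\{i:x\in U_i\}$.
Each $V_S$ has rank $r^{d+1}=\ell^{(d+1)^2}$.
It is regular, since its fiber at $x$ is a multiple of the permutation representation on the free $G_x$-set $\prod_{i\in S}(P_i)_x$.
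We have only to glue the $V_S$ together.

Write $S(x):=\{j:t_j(x)>0\}$, and note that $S(x)\subseteq S$ whenever $x\in X_S$.
A tuple $p\in\prod_{j\in S(x)}(P_j)_x$ determines both a subspace and a frame of $(V_S)_x$.
The subspace $V_S(p)$ is obtained by replacing the factor $(E_j)_x$ with its summand $p_j\otimes\CC^{\ell^d}$ for each $j\in S(x)$.
Thus
\begin{equation}\label{splitting}
(V_S)_x=\bigoplus_pV_S(p).
\end{equation}
The frame $u_S(p):(\CC^r)^{\otimes(d+1)}\to(V_S)_x$ is the tensor product of the identity of $\CC^r$ for $i\notin S$ and of the isomorphisms
\begin{equation}\label{frame}
\tau_i\bigl[t_0(x)\phi_{i0}(p_0),\ldots,t_d(x)\phi_{id}(p_d)\bigr]:\CC^r\longrightarrow(E_i)_x
\end{equation}
for $i\in S$.
This makes sense because the entries of weight zero in a join need not be specified.
For $x\in X_S\cap X_T$, define $\theta_{TS}:(V_S)_x\to(V_T)_x$ by
\begin{equation}\label{cocycle}
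\theta_{TS}:=u_T(p)\,u_S(p)^{-1}\quad\text{on the summand }V_S(p).
\end{equation}
We check that these are transition maps.

\emph{The cocycle condition.}
The map \eqref{frame} does not depend on $S$.
So $u_T(p)u_S(p)^{-1}$ is a tensor product of isomorphisms which is the identity in every factor indexed by $S\cap T$, and in particular in every factor indexed by $S(x)$.
It therefore carries $V_S(p)$ isomorphically onto $V_T(p)$.
Hence $\theta_{TS}$ is an isomorphism, and for $x\in X_R\cap X_S\cap X_T$ we have, on $V_S(p)$,
\begin{equation*}
\theta_{RT}\theta_{TS}=u_R(p)u_T(p)^{-1}u_T(p)u_S(p)^{-1}=\theta_{RS}.
\end{equation*}

\emph{Naturality.}
An arrow $\gamma:x\to x'$ carries $V_S(p)$ onto $V_S(\gamma p)$.
It satisfies $\gamma u_S(p)=u_S(\gamma p)$, because the $t_j$ are invariant and the $\phi_{ij}$ and $\tau_i$ are natural.
The same holds for $T$, so $\gamma$ commutes with $\theta_{TS}$.

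\emph{Continuity.}
The set $S(x)$ varies with $x$, but on $X_S\cap X_T$ it is contained in the fixed set $S\cap T$.
Refine \eqref{splitting} by using tuples $p\in\prod_{j\in S\cap T}(P_j)_x$ instead.
Formula \eqref{cocycle} still defines the same map, since the additional entries have weight zero in \eqref{frame}.
Locally on $O$, the covering spaces $P_j$ for $j\in S\cap T$ are trivial.
The longer tuples $p$ are then the values of finitely many continuous sections, and the corresponding summands are subbundles of $V_S$.
Along each of these sections, the argument of $\tau_i$ in \eqref{frame} is a continuous section of $J_dP_i$, because the weights $t_j$ with $j\notin S\cap T$ vanish identically on $X_S\cap X_T$.
Hence $u_S(p)$ and $u_T(p)$ are continuous, and so is $\theta_{TS}$.
\end{proof}

\begin{remark}
On a smooth orbifold, the construction gives a smooth bundle directly.
In Lemma \ref{joinmap}, take each path $F_s$ to be smooth, and constant near $s=1$.
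By induction, $f$ is then smooth on every closed simplex of $J_d\Gamma$.
With the resulting framings and with smooth $t_i$, the maps \eqref{cocycle} are smooth.
\end{remark}

\section{Charts and open covers}\label{covers}

It remains to produce the data required by Theorem \ref{gluing}.
Taking $O$ to be a disjoint union of charts, we may assume that the source and target maps $M\rightrightarrows O$ are local homeomorphisms.
The map $M\to O\times O$ is a pullback of the diagonal of $X$, so it is proper (separated and universally closed).
We use only these two properties, so the argument applies equally to the definition of an orbispace by an \'etale atlas in \cite[\S3]{pardon}.
The first lemma is well known, and we prove it to keep the account self-contained.

\begin{lemma}\label{charts}
The space $|X|$ is Hausdorff.
Every point $x$ has an open neighborhood in $X$ of the form $Y/G_x$, where $x\in Y$ is fixed by $G_x$.
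\end{lemma}

\begin{proof}
The quotient map $O\to|X|$ is open, and its equivalence relation is the image of $M\to O\times O$, which is closed.
So $|X|$ is Hausdorff.

The group $G=G_x$ is compact and discrete, hence finite.
By separatedness, the elements $g\in G$ have disjoint open neighborhoods $M_g\subseteq M$, each of which we may take to be the image of a local section $\sigma_g$ of the source map.
Write $gz$ for the target of $\sigma_g(z)$.
On a small open neighborhood $Y'\subseteq O$ of $x$, we have $\sigma_g(hz)\sigma_h(z)=\sigma_{gh}(z)$, since both sides lie in $M_{gh}$ and have source $z$.
As $M\to O\times O$ is closed, we may also assume that all arrows between points of $Y'$ lie in $\bigcup_gM_g$.
Then $G$ acts on $Y:=\{z\in Y':gz\in Y'\text{ for all }g\}$, and the arrows between points of $Y$ form the action groupoid $G\times Y$.
The open substack determined by $Y$ is thus $Y/G$.
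\end{proof}

Call a finite covering space \emph{free} if the isotropy groups act freely on its fibers.

\begin{lemma}\label{local}
Suppose that $|G_x|$ divides $\ell$.
Some neighborhood of $x$ in $X$ carries a free covering space of degree $\ell$ which is a principal bundle for a finite group.
Any two free covering spaces of degree $\ell$ defined near $x$ are isomorphic over a smaller neighborhood.
\end{lemma}

\begin{proof}
Work in the chart $Y/G$ of Lemma \ref{charts}, where a covering space is a $G$-equivariant covering space of $Y$.
For existence, take $Y\times\Gamma$ with the diagonal action of $G$, where $\Gamma=G\times\ZZ/(\ell/|G|)$.

For uniqueness, let $P$ be given, and note that $x$ has arbitrarily small $G$-invariant open neighborhoods in $Y$.
After shrinking $Y$, we have $P=Y\times P_x$.
Each $g\in G$ acts on the second factor by a permutation which is locally constant on $Y$, hence constant after a further shrinking.
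So $P$ is determined near $x$ by the $G$-set $P_x$, and all free $G$-sets with $\ell$ elements are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\ell=\lcm(1,\ldots,m)$.
The space $|X|$ is paracompact by hypothesis and Hausdorff by Lemma \ref{charts}, so its open covers have shrinkings and subordinate partitions of unity.

We first find local covering spaces which are isomorphic over entire overlaps.
By Lemma \ref{local}, there is a locally finite open cover $\{B_\alpha\}$ of $|X|$ with free principal bundles $Q_\alpha\to B_\alpha$ of degree $\ell$.
Choose an open cover $\{C_\alpha\}$ with $\overline{C_\alpha}\subseteq B_\alpha$.
By local finiteness and Lemma \ref{local}, each $x\in|X|$ has an open neighborhood $N_x$ such that:
\begin{itemize}
\item $N_x\subseteq C_{\alpha(x)}$ for some index $\alpha(x)$.
\item $N_x$ meets $C_\alpha$ only if $x\in\overline{C_\alpha}$.
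\item The finitely many $Q_\alpha$ with $x\in\overline{C_\alpha}$ are defined over $N_x$, and are isomorphic there as covering spaces.
\end{itemize}
If $N_x$ meets $N_y$, then it meets $C_{\alpha(y)}$, so $x\in\overline{C_{\alpha(y)}}$.
Therefore
\begin{equation}\label{overlaps}
Q_{\alpha(x)}\cong Q_{\alpha(y)}\quad\text{over }N_x\cap N_y,\quad\text{for all }x,y.
\end{equation}

Next we reduce to finitely many open sets.
By hypothesis, $\{N_x\}$ has a locally finite open refinement whose nerve has dimension $\leq d$ for some $d$.
For the second assertion of the theorem, we take $d$ to be the given bound.
Let $\{\psi_\beta\}$ be a partition of unity subordinate to this refinement.
For each finite non-empty set $I$ of indices, put
\begin{equation*}
D_I:=\Bigl\{z\in|X|:\min_{\beta\in I}\psi_\beta(z)>\max_{\beta\notin I}\psi_\beta(z)\Bigr\},
\end{equation*}
where an empty maximum is zero.
Each $D_I$ is open, by local finiteness, and lies in some $N_{x(I)}$.
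Distinct sets $I$ of the same cardinality give disjoint $D_I$.
Every $z$ lies in $D_I$ for $I=\{\beta:\psi_\beta(z)>0\}$, which has at most $d+1$ elements.
Thus $X$ is covered by the open sets
\begin{equation*}
U_i:=\bigsqcup_{|I|=i+1}D_I,\qquad i=0,\ldots,d.
\end{equation*}

Let $P_i\to U_i$ be the free covering space of degree $\ell$ which equals $Q_{\alpha(x(I))}$ over $D_I$.
It has a $d$-framing, by Corollary \ref{framings} applied over each $D_I$.
The intersection $U_i\cap U_j$ is a disjoint union of open sets $D_I\cap D_{I'}$, so \eqref{overlaps} provides a map $\phi_{ij}:P_j\to P_i$ over it.
Choose a partition of unity subordinate to $U_0,\ldots,U_d$.
Theorem \ref{gluing} now gives a regular vector bundle on $X$ of rank $\ell^{(d+1)^2}$.
\end{proof}

\end{document}
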